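\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Orders of integrable groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is \emph{integrable} if it is isomorphic to the derived group of some
group. Ara\'ujo, Cameron, Casolo and Matucci determined the numbers $n$ for
which all groups of order $n$ are integrable. We give a short proof of their
theorem, in which the only non-elementary result quoted is Burnside's transfer
theorem. It rests on two observations:
\begin{itemize}\itemsep0pt
\item One identity between powers and commutators yields a non-integrable
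group of order $p^e$, for all odd primes $p$ and all $e\ge3$ at once.
\item To integrate a group $G$ of odd order, it is enough to find an
automorphism inverting $G/G'$. For the relevant orders this can be built one
Sylow subgroup at a time.
\end{itemize}
\end{abstract}

\section{Introduction}

A group $H$ with $H'\cong G$ is called an \emph{integral} of $G$. The question
of which groups have one goes back to Burnside~\cite{burnside} and
Neumann~\cite{neumann}. It was taken up by Filom and Miraftab~\cite{fm}, and
studied systematically in \cite{accm,accmq}. Kalithasan and Thomas~\cite{kt}
have recently shown that it is decidable for finite groups.

Call a positive integer $n$ \emph{admissible} if it is cube-free and is coprime
to $p-1$ for each prime $p$ dividing $n$. Ara\'ujo, Cameron, Casolo and
Matucci~\cite[Theorem 7.1]{accm} found that these are exactly the orders for
which every group is integrable. Their proof is the only one we know of, and
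the purpose of this paper is to give a simpler one.

For necessity, the difficulty lies in the odd prime powers $p^e$. In
\cite{accm}, the case $e=3$ is settled by computing the automorphism group of
the non-abelian group of exponent $p^2$ and examining the abelian subgroups of
its outer automorphism group. A second family of groups is then used, with
another such computation for $e=4$ and a reduction for $e\ge5$. In
Section~\ref{s:exs} we use a single family and a single argument, with no
automorphism group to compute. This also closes a gap in the reduction (see
Remark~\ref{r:gap}).

For sufficiency, the proof in \cite{accm} first finds the structure of a minimal
counterexample. It uses Burnside's transfer theorem, the self-centralising
property of the Fitting subgroup, the subgroup structure of $\GL(2,p)$, and
Hall subgroups. In Section~\ref{s:orders} we replace this analysis by an
induction which needs only the first of these tools. We keep from \cite{accm}
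the idea of pairing inversion with the Frobenius map of $\GF(p^2)$.

\section{Preliminaries}
\label{s:prelim}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. In a group whose derived group
is central, the commutator is multiplicative in each variable, and
\begin{equation}
(xy)^k=x^ky^k[y,x]^{k(k-1)/2}.
\label{e:class2}
\end{equation}
A group of order $p$ or $p^2$, with $p$ prime, is $C_p$, $C_{p^2}$ or
$C_p\times C_p$. Its automorphism group has order $p-1$, $p(p-1)$ or
$p(p-1)^2(p+1)$ respectively.

\emph{Burnside's transfer theorem} \cite[10.1.8]{robinson} states that, if $P$
is a Sylow subgroup of a finite group $G$ and $N_G(P)=C_G(P)$, then $P$ has a
normal complement in $G$.

The two lemmas of this section are standard, and we prove them for
completeness. The first argument also appears in \cite[Section 7]{accm}. Much
more about groups of cube-free order can be found in \cite{de}.

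\begin{lemma}
A non-trivial group $G$ of odd cube-free order has a non-trivial normal Sylow
subgroup.
\label{l:sylow}
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow subgroup for the least prime $q$ dividing $|G|$. Since $q+1$
is even, no prime greater than $q$ divides $|\Aut(Q)|$. Since $Q$ is abelian,
$q$ does not divide $|N_G(Q):C_G(Q)|$. So this index is $1$, and $Q$ has a
normal complement $M$. If $M=1$, take $Q$. Otherwise, by induction, $M$ has a
non-trivial normal Sylow subgroup. This is characteristic in $M$, and so is a
normal Sylow subgroup of $G$.
\end{proof}

\begin{lemma}
Let $P$ be a group of order $p$ or $p^2$, and let $L$ be a non-trivial subgroup
of $\Aut(P)$ of cube-free order coprime to $p(p-1)$. Then $P$ can be identified
with the additive group of $\GF(p^2)$ so that $L$ consists of multiplications
by scalars $\lambda$ with $\lambda^p=\lambda^{-1}$. In particular, $L$ is
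cyclic.
\label{l:field}
\end{lemma}

\begin{proof}
The hypothesis forces $P\cong C_p\times C_p$, so $L\le\GL(2,p)$. It also makes
$|L|$ odd, so we can choose $g\ne1$ in a normal Sylow subgroup $Q$ of $L$. The
stabiliser of a line in $\GL(2,p)$ has order $p(p-1)^2$, so $g$ fixes no line,
and its characteristic polynomial $f$ is irreducible. Thus $F=\GF(p)[g]$ is a
field of order $p^2$, over which $P$ has dimension~$1$. Any matrix commuting
with $g$ is $F$-linear, and hence lies in $F$.

The conjugates of $g$ in $L$ lie in the abelian group $Q$, so they are roots of
$f$ in $F$. Their number is at most $2$ and is odd. Hence $g$ is central in
$L$, and $L\le F^\times$. Finally, $|L|$ divides $p^2-1$ and is coprime to
$p-1$, so it divides $p+1$.
\end{proof}

\section{Some examples of non-integrability}
\label{s:exs}

Integrals are not assumed to be finite in this section. We start from a
familiar obstruction; compare \cite[Theorem 17]{fm} and
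\cite[Proposition 3.1]{accm}. It applies in particular to cyclic characteristic
subgroups of $H'$, but we shall also use it for subgroups which need not be
characteristic.

\begin{lemma}
A cyclic normal subgroup $N$ of a group $H$ is centralised by $H'$.
\label{l:cyclic}
\end{lemma}

\begin{proof}
The group $H/C_H(N)$ embeds in the abelian group $\Aut(N)$.
\end{proof}

The case $e=3$ of the next result is part of \cite[Theorem 3.4]{accm}. That
these groups have no integral which is a finite $p$-group follows from
Burnside~\cite{burnside}.

\begin{prop}
Let $p$ be an odd prime, $e\ge3$ and $k=p^{e-2}$. The group
\[P=\langle a,b\mid a^{pk}=b^p=1,\ a^b=a^{1+k}\rangle\]
has order $p^e$ and has no integral.
\label{p:modular}
\end{prop}

\begin{proof}
As $1+k$ has order $p$ modulo $pk$, the group $P$ is a non-abelian semidirect
product of order $p^e$. Its centre is $Z=\langle a^p\rangle$, of order $k$, and
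$P/Z\cong C_p\times C_p$. The element $z=[a,b]=a^k$ generates $P'$, which is
the subgroup of order $p$ in $Z$. Since $p$ divides both $k$ and $k(k-1)/2$,
equation~\eqref{e:class2} gives $(a^ib^j)^k=z^i=[a^ib^j,b]$. That is,
\begin{equation}
x^k=[x,b]\qquad\text{for all }x\in P.
\label{e:key}
\end{equation}
Suppose that $P=H'$, and let $h\in H$.

First we show that $[b,h]\in\langle z\rangle$. Conjugating \eqref{e:key} by $h$
shows that it also holds with $b^h$ in place of $b$. So $b^h$ and $b$ induce
the same automorphism of $P$, and $b^h=bw$ with $w\in Z$. Both $b$ and $b^h$
have order $p$, so $w^p=1$, as required.

Next we show that $z^h=z$. The automorphisms which $H$ induces on $P/Z$ commute
with one another, because $H'=P$ acts trivially there. So the image of the
endomorphism $v\mapsto v^{-1}v^h$ of $P/Z$ is $H$-invariant. This endomorphism
kills $bZ$, so its image is generated by $cZ$, where $c=[a,h]$. Thus
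$\langle c\rangle Z\unlhd H$. If $[c,b]\ne1$, then $c^k\ne1$ by \eqref{e:key},
so $c^p$ generates $Z$. Then $\langle c\rangle\unlhd H$, and
Lemma~\ref{l:cyclic} gives a contradiction. Hence $[c,b]=1$, and
\[z^h=(a^h)^k=(ac)^k=[ac,b]=z.\]

These two facts hold for every $h\in H$. So, for $h_1,h_2\in H$,
\[[b,h_1h_2]=[b,h_2][b,h_1]^{h_2}=[b,h_1][b,h_2].\]
Thus $h\mapsto[b,h]$ is a homomorphism from $H$ to the abelian group
$\langle z\rangle$. Its kernel contains $H'=P$, which is impossible since
$[b,a]\ne1$.
\end{proof}

\begin{remark}
For $e\ge4$, Proposition 3.5 of the arXiv version of \cite{accm} uses instead
the groups
\[\langle a,b\mid a^{p^{e-2}}=b^{p^2}=1,\ a^b=a^{1+p^{e-3}}\rangle,\]
and passes from $e\ge5$ to $e=4$ by factoring out $\langle a^{p^2}\rangle$.
For $e\ge5$ this subgroup contains $[a,b]$, so the quotient is abelian and the
reduction does not apply. Proposition~\ref{p:modular} supplies non-integrable
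groups of these orders.
\label{r:gap}
\end{remark}

\section{Orders for which all groups are integrable}
\label{s:orders}

We can now prove the theorem of Ara\'ujo, Cameron, Casolo and Matucci.

\begin{theorem}
For a positive integer $n$, the following are equivalent:
\begin{enumerate}\itemsep0pt
\item[(a)] all groups of order $n$ are integrable;
\item[(b)] $n$ is admissible; that is, $n$ is cube-free, and $q\nmid p-1$
whenever $p$ and $q$ are primes dividing $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $n$ is not admissible. One of the following cases occurs,
and in each we exhibit a non-integrable group of order $n$.
\begin{itemize}\itemsep0pt
\item $n$ is even, and so $n>4$. In the dihedral group of order $n$, the
elements of order greater than $2$ generate the rotation subgroup. This is
cyclic, characteristic and non-central, so Lemma~\ref{l:cyclic} applies.
\item $n$ has prime divisors $p,q$ with $q\mid p-1$. Take
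$(C_p\rtimes C_q)\times C_{n/pq}$, with the first factor non-abelian. Its
derived group $C_p$ is non-central, so Lemma~\ref{l:cyclic} applies again.
\item $n=p^em$, where $p$ is an odd prime, $e\ge3$ and $p\nmid m$. Take
$P\times C_m$, with $P$ as in Proposition~\ref{p:modular}. The factor $C_m$ is
characteristic, so an integral $H$ would give an integral $H/C_m$ of $P$.
\end{itemize}

Conversely, let $G$ be a group of admissible order $n$. If $n$ is even, it has
no odd prime divisor. Then $G$ is $C_2$, $C_4$ or $C_2\times C_2$; these are
the derived groups of the dihedral groups of orders $8$ and $16$, and of $A_4$.
So let $n$ be odd. We claim that
\begin{equation}
\text{$G$ has an automorphism $t$, with $t^2=1$, which inverts $G/G'$.}
\tag{$*$}
\end{equation}
Granting this, form $H=G\rtimes C_2$, with the generator of $C_2$ acting as
$t$. Then $G'\le H'\le G$, and $H'$ contains $g^{-1}g^t\in g^{-2}G'$ for each
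$g\in G$. Every element of $G$ is a square, so $H'=G$.

We prove $(*)$ by induction on $n$, noting that divisors of $n$ are again odd
and admissible. The case $n=1$ is trivial. For $n>1$, let $P\ne1$ be a normal
Sylow $p$-subgroup of $G$ (Lemma~\ref{l:sylow}), and put $C=C_G(P)$. As $P$ is
a central Sylow subgroup of $C$, Burnside's theorem gives $C=P\times D$. Here
$D$ is characteristic in $C$, and so normal in $G$. If $C=G$, we obtain $t$ on
$D$ by induction, and let it invert $P$.

Otherwise, Lemma~\ref{l:field} applies to $L=G/C$. So we may take $P$ to be the
additive group of $\GF(p^2)$, with $G$ acting by $v^g=\chi(g)v$, where
$\chi:G\to\GF(p^2)^\times$ is a homomorphism with kernel $C$ and
$\chi(g)^p=\chi(g)^{-1}$. Since $G/C$ is cyclic of order coprime to $p$, it is
generated by the image of an element $x$ of order coprime to $p$. Then
$K=D\langle x\rangle$ has order coprime to $p$, and $PK=G$; so $G=P\rtimes K$.

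By induction, $K$ has an automorphism $t$ satisfying $(*)$. Define $t$ on $P$
to be the Frobenius map $v\mapsto v^p$ of the field. Since $\chi$ is trivial on
$K'$, we have $\chi(g^t)=\chi(g)^{-1}=\chi(g)^p$ for $g\in K$. Hence, for
$v\in P$,
\[(v^g)^t=\chi(g)^pv^p=\chi(g^t)v^t=(v^t)^{g^t}.\]
So the two maps combine to an automorphism $t$ of $G$, with $t^2=1$. Finally,
$\chi(x)\ne1$, so the commutators $[v,x]=(\chi(x)-1)v$ exhaust $P$. Thus
$P\le G'$, and $G/G'$ is a quotient of $K/K'$, which $t$ inverts. This proves
$(*)$, and with it the theorem.
\end{proof}

\end{document}
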